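\documentclass[11pt]{amsart}
\usepackage[top=1.1in,bottom=1.1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\hypersetup{hidelinks,hypertexnames=false}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\hecke{\mathbf H}
\newcommand\cA{\mathcal A}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\fg{\mathfrak g}
\newcommand\fb{\mathfrak b}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\sF{\mathscr F}
\newcommand\sM{\mathscr M}
\newcommand\sU{\mathscr U}
\newcommand\hh{\widehat h}
\newcommand\wC{\widehat C}
\newcommand\tpsi{\widetilde\psi}
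\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ICp}{\mathbb{IC}}
\DeclareMathOperator{\Hess}{\mathsf{Hess}}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Rigidity of the Hessenberg character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hessenberg character of Brosnan, Hong and Lee is a trace on the Iwahori--Hecke algebra of a Weyl group $W$. Its values on the Kazhdan--Lusztig basis are the graded $W$-characters of the intersection cohomology of regular semisimple Lusztig varieties. We determine its kernel. For irreducible $W$, it is injective on the cocenter except in types $E_7$ and $E_8$, where the kernel has rank one and two. On integer combinations of Kazhdan--Lusztig basis elements, it detects the class in the cocenter in every type.

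Consequently, the monodromy on the regular semisimple fibers of a Lusztig family determines its direct image over the whole group, cuspidal summands included. It also determines the intersection cohomology of the corresponding Deligne--Lusztig variety. For a smooth Schubert variety, these invariants depend only on the tangent space at the base point. We also decompose the values of the Hessenberg functor in every type: nonprincipal summands occur only in types $G_2$, $F_4$ and $E_8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

Let $G$ be a simple complex algebraic group of adjoint type, with Borel subgroup $B$ and Weyl group $W$. The Lie algebras of $G$ and $B$ are $\fg$ and $\fb$. For $w\in W$, consider the family
\[
\overline\pi_w:\overline Y_w=\{(g,xB)\in G\times G/B: x^{-1}gx\in\overline{BwB}\}\longrightarrow G,
\]
and set $\overline K_w=\overline\pi_{w*}\IC_{\overline Y_w}$. The fiber $\overline Y_w(\mathbf s)$ over a regular semisimple element $\mathbf s$ is a \emph{regular semisimple Lusztig variety}. Monodromy gives an action of $W$ on its intersection cohomology \cite{AN}.

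Let $\hecke$ be the Iwahori--Hecke algebra of $W$ over $\cA=\ZZ[u^{\pm1/2}]$. We denote its Kazhdan--Lusztig basis by $\{C'_w\}$ and put $\wC_w=u^{\ell(w)/2}C'_w$. Each $\psi\in\Irr W$ deforms to a character $\tpsi$ of $\hecke$.

By microlocalizing at the identity, Brosnan, Hong and Lee \cite{BHL} construct the \emph{Hessenberg functor} $\Hess$ and the \emph{Hessenberg character} $\hh:\hecke\to\Rep W\otimes\cA$. They prove that
\begin{equation}\label{eq:formula}
\hh(a)=\sum_{\chi,\psi\in\Irr W}\{\chi,\psi\}\,\tpsi(a)\,\chi
\qquad\text{and}\qquad
\hh(\wC_w)=\sum_i\IH^{i}(\overline Y_w(\mathbf s))\,u^{i/2},
\end{equation}
where $\{\ ,\ \}$ is Lusztig's nonabelian Fourier pairing \cite[Corollaries~C and~D]{BHL}. The formula for the intersection cohomology was found independently by Trinh \cite{Trinh}.

Call $w$ \emph{smooth} if the Schubert variety $\overline X_w$ is smooth. In that case $T_{eB}\overline X_w=H_w/\fb$ for a Hessenberg space $H_w\subset\fg$, and $\hh(\wC_w)$ is the graded character $P_{H_w}(u)$ of the associated regular semisimple Hessenberg variety \cite[Theorem~A]{BHL}.

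Formula \eqref{eq:formula} passes from Hecke characters to geometry. It appears to lose information, since it discards every summand of $\overline K_w$ with proper support. For instance, the largest family in type $E_8$ has $39$ character sheaves, and $\hh$ records only $17$ of them. In this paper we determine exactly what is lost.

\subsection{The kernel of the Hessenberg character}
We call a family in $\Irr W$ \emph{exceptional} if it has exactly two members. There is one exceptional family in type $E_7$, consisting of the characters of degree $512$. There are two in type $E_8$, consisting of the characters of degree $4096$. There are none in the other types.

\begin{theorem}\label{thm:kernel}
An element $a\in\hecke$ satisfies $\hh(a)=0$ if and only if
\begin{enumerate}
\item $\tpsi(a)=0$ for every $\psi$ outside the exceptional families, and
\item $\tpsi_+(a)+\tpsi_-(a)=0$ for every exceptional family $\{\psi_+,\psi_-\}$.
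\end{enumerate}
In particular, $\hh$ is injective on $\hecke/[\hecke,\hecke]$ unless $W$ has type $E_7$ or $E_8$. In these two types, its kernel on the cocenter has rank $1$ and $2$, respectively.
\end{theorem}

One may regard the traces $a\mapsto\hh(a)(\sigma)$, for $\sigma\in W$, as regular semisimple orbital integrals. From this viewpoint, Theorem~\ref{thm:kernel} is an analogue for finite Hecke algebras of Kazhdan's density theorem \cite{Kazhdan}, with a complete list of exceptions.

\subsection{Kazhdan--Lusztig basis elements}
In types $E_7$ and $E_8$, the Fourier pairing alone cannot recover the Hecke characters. Our main result says that for Kazhdan--Lusztig basis elements they are determined nevertheless.

For a prime power $q$, let $G(q)$ be the split finite group of the same type as $G$. Let $\overline{\mathrm{DL}}_w$ be the closure, in the flag variety, of its Deligne--Lusztig variety indexed by $w$.

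\begin{theorem}\label{thm:rigid}
In every type, an element $z\in\sum_{w}\ZZ C'_w$ with $\hh(z)=0$ belongs to $[\hecke,\hecke]$. For $w,y\in W$, the following are equivalent.
\begin{enumerate}
\item $\IH^*(\overline Y_w(\mathbf s))\simeq\IH^*(\overline Y_y(\mathbf s))$ as graded $W$-representations.
\item $\wC_w\equiv\wC_y$ modulo $[\hecke,\hecke]$.
\item $\overline K_w\simeq\overline K_y$ as complexes on $G$.
\item $\IH^*(\overline{\mathrm{DL}}_w)\simeq\IH^*(\overline{\mathrm{DL}}_y)$ as graded $G(q)$-representations.
\end{enumerate}
\end{theorem}

The additional ingredient is integrality. The exceptional character values of an element of $\ker\hh$ are divisible by certain products of cyclotomic polynomials. These products have too large a degree to divide a nonzero character value on $\sum_w\ZZ C'_w$.

Theorem~\ref{thm:rigid} turns information at one point of a Schubert variety into information about the entire Bruhat interval.

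\begin{corollary}\label{cor:smooth}
Let $w,y\in W$ be smooth with $H_w=H_y$, or equivalently with the same reflections below them in the Bruhat order. Then conditions \textup{(1)--(4)} of Theorem~\ref{thm:rigid} hold. Moreover, the fibers $\overline Y_w(g)$ and $\overline Y_y(g)$ have the same Betti numbers for every $g\in G$, and
\[
\#\{x\in C:x\le w\}=\#\{x\in C:x\le y\}
\]
for every conjugacy class $C$ of $W$.
\end{corollary}

In type $A$, Clearman, Hyatt, Shelton and Skandera \cite{CHSS} expressed the Hecke characters at smooth elements through unit interval orders. In general type, Brosnan, Hong and Lee showed that $H_w$ determines the cohomology of the regular semisimple fibers \cite{BHL25,BHL}. Corollary~\ref{cor:smooth} extends this to all fibers and all Hecke characters. Corollary~\ref{cor:cones} gives a version for singular Schubert varieties.

\subsection{The Hessenberg functor}
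Let $\mathcal F_w$ be the object of the Hecke category with class $\wC_w$. The complex $\Hess(\mathcal F_w)$ is a direct sum of shifts of simple perverse sheaves on the nilpotent cone $\cN$. The summands that occur in the Springer sheaf are recorded by $\hh(\wC_w)$, and the others form the \emph{nonprincipal part} $\Hess_{\mathrm{np}}(\mathcal F_w)$. This part vanishes in type $A$, and it vanishes for smooth $w$ by the support theorem of Precup and Sommers \cite{PS}. It is computed in type $G_2$ in \cite[Proposition~8.1]{BHL}.

\begin{theorem}\label{thm:support}
If $G$ is not of type $G_2$, $F_4$ or $E_8$, then $\Hess_{\mathrm{np}}=0$. In each of these three types, there is a simple nonprincipal perverse sheaf $\mathcal Q$ such that, for every $w\in W$,
\[
\Hess_{\mathrm{np}}(\mathcal F_w)\simeq\bigoplus_i\mathcal Q[-i]^{\oplus n_i},
\qquad
\sum_in_iu^{i/2}=\sum_{\psi\in\Irr W}\{(1,\sgn),\psi\}\,\tpsi(\wC_w).
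\]
Here $(1,\sgn)$ is a label of the family whose group is $S_3$, $S_4$ or $S_5$, respectively.
\end{theorem}

This theorem is a short deduction from the classification of cuspidal character sheaves, and it follows the argument of \cite{BHL} in type $G_2$.

\subsection{Related work and limitations}
Digne and Michel \cite{DM} studied how far a single unipotent character is determined by its multiplicities in the Deligne--Lusztig characters. Theorem~\ref{thm:kernel} addresses the stronger question of linear independence, within the principal series. The restriction of the Fourier matrix to $\Irr W$ appears in \cite{BHL,Trinh}. We do not know of an earlier computation of its rank.

We do not prove the positivity and unimodality conjecture \cite[Conjecture~9.3]{BHL}, or Haiman's conjecture \cite{Haiman}, and our theorems give no new cases of either. For recent progress on them, see \cite{OpenAI} for Hessenberg varieties in type $A$, \cite{JL} for type $C$, and \cite{McNulty} for hook shapes.

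\subsection{Organization}
Section~\ref{s:prelim} states the results on Hecke characters and families that we use. Section~\ref{s:rank} computes the rank of the restricted Fourier matrix and proves Theorem~\ref{thm:kernel}. Theorem~\ref{thm:rigid} and Corollary~\ref{cor:smooth} are proved in Section~\ref{s:KL}, and Theorem~\ref{thm:support} in Section~\ref{s:support}. Section~\ref{s:examples} contains examples.

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Hecke characters and the Fourier pairing}\label{s:prelim}

\subsection{Hecke characters}
Put $v=u^{1/2}$. The standard basis $\{T_x\}$ of $\hecke$ is normalized by $(T_s+1)(T_s-u)=0$. Let $w_0$ be the longest element of $W$, let $N=\ell(w_0)$, and let $P_W=\sum_{x\in W}u^{\ell(x)}$. For $\psi\in\Irr W$, let $D_\psi\in\Q[u]$ be its generic degree, so that $D_\psi(1)=\psi(1)$. Write $a_\psi$ and $A_\psi$ for the lowest and highest exponents of $u$ in $D_\psi$.

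We use the following facts; see \cite[Chapters~7--9]{GP} and \cite[Chapter~5]{Lus84}.
\begin{enumerate}
\item[(H1)] The algebra $\hecke\otimes\Q(v)$ is split semisimple. Its irreducible characters $\tpsi$ are determined by their specializations at $v=1$. They take values in $\cA$ on $\hecke$, and $\tpsi(T_x)=\tpsi(T_{x^{-1}})$.
\item[(H2)] The cocenter $\hecke/[\hecke,\hecke]$ is free of rank $\lvert\Irr W\rvert$ over $\cA$. An element of $\hecke$ lies in $[\hecke,\hecke]$ if and only if every $\tpsi$ vanishes on it.
\item[(H3)] Let $\mathsf t:\hecke\to\cA$ be the coefficient of $T_e$. Then
\[
P_W\,\mathsf t=\sum_\psi D_\psi\tpsi
\qquad\text{and}\qquad
\sum_{x\in W}u^{-\ell(x)}\tpsi(T_x)\tpsi(T_{x^{-1}})=\psi(1)\frac{P_W}{D_\psi}.
\]
\item[(H4)] The central element $T_{w_0}^2$ acts by $u^{2N-a_\psi-A_\psi}$ in the representation with character $\tpsi$.
\end{enumerate}

\subsection{Families}\label{ss:families}
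For a finite group $\Gamma$, let $\sM(\Gamma)$ be the set of conjugacy classes of pairs $(x,\tau)$, with $x\in\Gamma$ and $\tau\in\Irr Z_\Gamma(x)$. Lusztig's pairing is
\begin{equation}\label{eq:pairing}
\{(x,\tau),(y,\sigma)\}=\frac1{|Z_\Gamma(x)||Z_\Gamma(y)|}\sum_g\tau(gyg^{-1})\,\overline{\sigma(g^{-1}xg)},
\end{equation}
where $g$ runs over the elements of $\Gamma$ for which $gyg^{-1}$ commutes with $x$.

Each family $\sF\subset\Irr W$ comes with a group $\Gamma_{\sF}$ and an embedding $\sF\subset\sM(\Gamma_{\sF})$. Characters in different families pair to zero. Thus the matrix in \eqref{eq:formula} is block diagonal, with blocks
\[
\mathsf F_{\sF}=\big(\{\chi,\psi\}\big)_{\chi,\psi\in\sF}.
\]
For a family with one member, this block is $(1)$. The other blocks are described in \cite[4.5--4.15]{Lus84}, as follows.

In types $B$ and $C$, the members of a family correspond to the $d$-element subsets $M$ of a set with $2d+1$ elements, for some $d$. If $M_0$ corresponds to the special character and $\triangle$ denotes symmetric difference, then
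\begin{equation}\label{eq:classical}
\{M,M'\}=2^{-d}(-1)^{|(M\triangle M_0)\cap(M'\triangle M_0)|}.
\end{equation}
In type $D$, the members correspond to the unordered splittings of a set with $2d+2$ elements into two halves. The pairing is again given by \eqref{eq:classical}, where $M$, $M'$ and $M_0$ are arbitrarily chosen halves of the splittings concerned.

For the remaining types, let $\sM^0(\Gamma)\subset\sM(\Gamma)$ consist of the pairs $(x,\tau)$ with $x\in\ker\tau$. In $S_4$ and $S_5$, let $\delta=(12)(34)$. Its centralizer is dihedral of order $8$. Let $\varepsilon$ be the linear character of this centralizer whose kernel is cyclic of order $4$. Table~\ref{tab:families} lists the families with more than one member; see also \cite[Chapter~13]{Carter}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}cccl@{}}
\toprule
$|\sF|$ & types & $\Gamma_{\sF}$ & $\sF\subset\sM(\Gamma_{\sF})$\\
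\midrule
$2$ & $E_7,E_8$ & $S_2$ & $\{(1,1),(1,\sgn)\}$\\
$3$ & $F_4,E_6,E_7,E_8$ & $S_2$ & $\sM^0(S_2)$\\
$4$ & $G_2$ & $S_3$ & $\sM^0(S_3)\setminus\{(1,\sgn)\}$\\
$5$ & $E_6,E_7,E_8$ & $S_3$ & $\sM^0(S_3)$\\
$11$ & $F_4$ & $S_4$ & $\sM^0(S_4)\setminus\{(1,\sgn),(\delta,\varepsilon)\}$\\
$17$ & $E_8$ & $S_5$ & $\sM^0(S_5)\setminus\{(1,\sgn),(\delta,\varepsilon)\}$\\
\bottomrule
\end{tabular}
\par\vspace{8pt}
\caption{Families with more than one member in types $G_2$, $F_4$ and $E_n$.}
\label{tab:families}
\end{table}

\subsection{Multiplicity formulas}
The unipotent character sheaves $A$ on $G$ are indexed by $\coprod_{\sF}\sM(\Gamma_{\sF})$. The complex $\overline K_w$ is semisimple, and Lusztig's multiplicity formula \cite{LusCS}, in the form stated in \cite[Theorem~5.4]{BHL}, reads
\begin{equation}\label{eq:CS}
\overline K_w[\dim G]\simeq\bigoplus_{A,i}A[-i]^{\oplus n_{A,i}},
\qquad
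\sum_in_{A,i}v^i=\sum_\psi\{A,\psi\}\,\tpsi(\wC_w).
\end{equation}
For Deligne--Lusztig varieties, \cite[Theorem~3.8]{Lus84} gives
\begin{equation}\label{eq:DL}
\sum_i(-1)^i\IH^i(\overline{\mathrm{DL}}_w)\,v^i=\sum_\psi\tpsi(\wC_w)\,R_\psi .
\end{equation}
The almost characters $R_\psi$ are orthonormal class functions on $G(q)$.

\section{The restricted Fourier matrix}\label{s:rank}

We show that $\mathsf F_{\sF}$ is invertible whenever $\sF$ is not exceptional. The full Fourier matrix is unitary, but this says nothing about the invertibility of a given principal submatrix.

\subsection{Classical types}
Up to signs, the matrix \eqref{eq:classical} commutes with a symmetric group. It can therefore be diagonalized by the standard eigenspaces of the Johnson scheme \cite{Delsarte}.

\begin{proposition}\label{prop:classical}
In types $B$, $C$ and $D$, every block $\mathsf F_{\sF}$ is invertible.
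\end{proposition}

\begin{proof}
In type $D$, fix one element of the underlying set. Represent each splitting by the half containing that element, and then delete the element. This identifies the family with the $d$-subsets of a $(2d+1)$-set and does not change symmetric differences. So it suffices to treat types $B$ and $C$.

Modulo $2$, we have
\[
|(M\triangle M_0)\cap(M'\triangle M_0)|\equiv|M\cap M'|+|M\cap M_0|+|M'\cap M_0|+d .
\]
Hence $\mathsf F_{\sF}$ is conjugate, by a diagonal matrix of signs, to $(-2)^{-d}J$, where
\[
J=\big((-1)^{|M\cap M'|}\big)_{M,M'} .
\]
Take the underlying set to be $\{1,\ldots,2d+1\}$, and let $1_M$ be the indicator function of $M$. For $0\le j\le d$, define a function on $d$-subsets by
\[
f_j(M)=\prod_{i=1}^j\big(1_M(2i-1)-1_M(2i)\big).
\]
By Young's rule, the space of functions on $d$-subsets is the direct sum of the Specht modules of shapes $(2d+1-j,j)$, for $0\le j\le d$. The function $f_j$ is the nonzero image of a polytabloid of this shape, so it generates the corresponding summand. Since $J$ commutes with $S_{2d+1}$, it is enough to show that each $f_j$ is an eigenvector with nonzero eigenvalue.

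Fix $M$ and put $\eta_k=1-2\cdot1_M(k)$. Then $(Jf_j)(M)$ is the coefficient of $t^d$ in
\[
\prod_{i=1}^j(\eta_{2i-1}-\eta_{2i})t\cdot\prod_{k>2j}(1+\eta_kt)
=(-2t)^jf_j(M)\prod_{k>2j}(1+\eta_kt).
\]
Suppose that $f_j(M)\ne0$, and set $m=d-j$. Exactly $m$ of the $2m+1$ indices $k>2j$ lie in $M$. The last product is therefore $(1+t)(1-t^2)^m$. Taking its coefficient of $t^m$ gives
\[
Jf_j=(-2)^j(-1)^{\lfloor m/2\rfloor}\binom m{\lfloor m/2\rfloor}f_j ,
\]
and this eigenvalue is nonzero.
\end{proof}

\subsection{Functions on commuting pairs}
We use the standard model of the Fourier transform on commuting pairs; see \cite{Lus87}. Consider the conjugation-invariant functions on $\{(x,y)\in\Gamma^2:xy=yx\}$, with the inner product
\[
\langle f,f'\rangle=\frac1{|\Gamma|}\sum_{xy=yx}f(x,y)\overline{f'(x,y)} .
\]
For $(x,\tau)\in\sM(\Gamma)$, let $e_{(x,\tau)}$ be the invariant function with $e_{(x,\tau)}(x,y)=\tau(y)$ that vanishes when the first argument is not conjugate to $x$. These functions form an orthonormal basis. If $\mathsf Sf(x,y)=f(y,x)$, then \eqref{eq:pairing} says that $\{m,m'\}=\langle\mathsf Se_m,e_{m'}\rangle$.

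The span $\sU$ of the $e_m$ with $m\in\sM^0(\Gamma)$ consists of the functions satisfying $f(x,xy)=f(x,y)$. Orthogonal projection onto $\sU$ is averaging over the substitution $(x,y)\mapsto(x,xy)$. Hence the restriction of the pairing to $\sM^0(\Gamma)$ is represented by the operator
\begin{equation}\label{eq:Psi}
\Psi:\sU\longrightarrow\sU,\qquad
\Psi f(x,y)=\frac1{o(x)}\sum_{k=0}^{o(x)-1}f(x^ky,x),
\end{equation}
where $o(x)$ is the order of $x$.

All the pairs in \eqref{eq:Psi} generate the same subgroup. So $\Psi$ preserves the orthogonal decomposition $\sU=\bigoplus_E\sU_E$. Here $E$ runs over the conjugacy classes of abelian subgroups, and $\sU_E$ consists of the functions supported on pairs that generate a conjugate of $E$. Each conjugacy class of such pairs has weight $1/z_E$ in the inner product, where $z_E=|Z_\Gamma(E)|$.

Now let $\Gamma=S_n$ with $n\le5$. An abelian subgroup is either cyclic of order at most $6$, or conjugate to one of
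\[
V=\langle(12)(34),(13)(24)\rangle,\qquad V'=\langle(12),(34)\rangle .
\]

\begin{lemma}\label{lem:blocks}
The operator $\Psi$ acts on the spaces $\sU_E$ as follows.
\begin{enumerate}
\item If $E$ is trivial or $E=V$, then $\dim\sU_E=1$ and $\Psi$ is the identity.
\item If $E=\langle g\rangle$ has prime order $p$, then $\sU_E$ has coordinates $a=f(1,g)$ and $b=f(g,1)$, of weights $1/z_E$ and $p/z_E$. In these coordinates,
\[
\Psi(a,b)=\Big(b,\ \frac{a+(p-1)b}p\Big).
\]
The same holds for $E=V'$, with $p=2$, $a=f(\delta,(12))$ and $b=f((12),\delta)$.
\item If $E$ is cyclic of order $6$, then $\Psi|_{\sU_E}$ is the tensor product of the operators in \textup{(2)} for $p=2$ and $p=3$.
\item If $E=\langle g\rangle$ has order $4$, then $\sU_E$ has coordinates $a=f(1,g)$, $c=f(g^2,g)$ and $b=f(g,1)$, of weights $1/4$, $1/4$ and $1$. In these coordinates,
\[
\Psi(a,c,b)=\Big(b,\ b,\ \frac{a+c+2b}4\Big).
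\]
\end{enumerate}
In particular, $\Psi$ is invertible for $n\le3$. For $n=4,5$, its kernel is spanned by the vector $\kappa=(1,-1,0)$ in \textup{(4)}.
\end{lemma}

\begin{proof}
Let $E=\langle g\rangle$ have order $m$. Every automorphism of $E$ is induced by its normalizer in $S_n$. So the conjugacy classes of generating pairs $(g^i,g^j)$ correspond to the points $[i:j]$ of $\mathbb P^1(\ZZ/m)$. The space $\sU_E$ consists of the functions invariant under $[i:j]\mapsto[i:i+j]$.

For $m=p$, the orbits of this map are $\{[0:1]\}$ and the set of the $p$ points $[1:j]$. For $m=4$, they are $\{[0:1]\}$, $\{[2:1]\}$ and the set of the four points $[1:j]$. Substitution in \eqref{eq:Psi} gives the stated formulas. The case $m=6$ follows from the Chinese remainder theorem, and the case $m=1$ is clear.

All generating pairs of $V$ are conjugate. The generating pairs of $V'$ form three classes, represented by
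\[
(\delta,(12)),\qquad((12),\delta),\qquad((12),(34)).
\]
The maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,xy)$ permute them exactly as they permute $[0:1]$, $[1:0]$ and $[1:1]$ in $\mathbb P^1(\ZZ/2)$.

Finally, the operator in (2) has determinant $-1/p$. Hence only the block in (4) has a kernel.
\end{proof}

\subsection{Exceptional types}

\begin{proposition}\label{prop:exceptional}
The block $\mathsf F_{\sF}$ is invertible for every family in Table~\ref{tab:families} with $|\sF|\ne2$. For $|\sF|=2$, all four entries of $\mathsf F_{\sF}$ equal $1/2$.
\end{proposition}

\begin{proof}
The last assertion is immediate from \eqref{eq:pairing}. If $|\sF|$ is $3$ or $5$, then $\mathsf F_{\sF}$ represents $\Psi$, and Lemma~\ref{lem:blocks} applies.

In the other three cases, let $\sU'\subset\sU$ be the span of the $e_m$ with $m\in\sM^0(\Gamma)\setminus\sF$. We must show that
\begin{equation}\label{eq:goal}
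f\in\sU,\quad f\perp\sU',\quad\Psi f\in\sU'\qquad\Longrightarrow\qquad f=0 .
\end{equation}
Define $\xi\in\sU'$ by
\[
\xi=e_{(1,\sgn)}\quad(n=3),\qquad
\xi=e_{(1,\sgn)}-e_{(\delta,\varepsilon)}\quad(n=4,5).
\]

Let $f$ satisfy the hypotheses of \eqref{eq:goal}. We first show that $\Psi f$ is a multiple of $\xi$. This is clear for $n=3$. For $n=4,5$, write $\Psi f=\alpha e_{(1,\sgn)}+\beta e_{(\delta,\varepsilon)}$, and let $g$ be a $4$-cycle. Then $\Psi f(1,g)=-\alpha$ and $\Psi f(g^2,g)=\beta$. These two values agree by Lemma~\ref{lem:blocks}(4). Hence $\Psi f=\alpha\xi$.

Suppose that $\Psi f=0$. For $n=3$, this gives $f=0$. For $n=4,5$, the function $f$ is a multiple of $\kappa$. Since $\langle\kappa,e_{(1,\sgn)}\rangle=-1/4$ and $f\perp\sU'$, we again have $f=0$.

It remains to exclude $\Psi f=\xi$. We do so by computing $\langle f,\xi\rangle$ one block at a time.

Consider a block as in Lemma~\ref{lem:blocks}(2), in which $\xi$ has coordinates $(a',b')$. Then $f$ has coordinates $(pb'-(p-1)a',\,a')$, and the block contributes
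\[
\frac{2p\,a'b'-(p-1)a'^2}{z_E}.
\]
We have $(a',b')=(1,-1)$ for $E=\langle\delta\rangle$. In every other block of this kind, including $V'$, we have $(a',b')=(\pm1,0)$.

In the block of order $6$, the function $\xi$ is $-(1,0)\otimes(1,0)$. Thus $f$ takes the value $-2$ on the single class where $\xi$ is nonzero, and the contribution is $2/6$. In the block of order $4$, we have $\xi=(-1,-1,0)$. This forces $b=-1$ and $a+c=2$, so the contribution is $-2/4$. The blocks in Lemma~\ref{lem:blocks}(1) have $\xi=1$ and contribute $1/z_E$.

Writing $C_m$ for a cyclic subgroup of order $m$, we obtain the following contributions.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc|c}
E&1&\langle(12)\rangle&\langle\delta\rangle&C_3&C_4&C_5&C_6&V&V'&\langle f,\xi\rangle\\\hline
S_3&\frac16&-\frac12&&-\frac23&&&&&&-1\\
S_4&\frac1{24}&-\frac14&-\frac58&-\frac23&-\frac12&&&\frac14&-\frac14&-2\\
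S_5&\frac1{120}&-\frac1{12}&-\frac58&-\frac13&-\frac12&-\frac45&\frac13&\frac14&-\frac14&-2
\end{array}
\]
In each case $\langle f,\xi\rangle\ne0$, which contradicts $f\perp\sU'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By \eqref{eq:formula}, we have $\hh(a)=0$ if and only if the vector $(\tpsi(a))_{\psi\in\sF}$ is annihilated by $\mathsf F_{\sF}$ for every $\sF$. In type $A$, every family has one member. In the other types, Propositions~\ref{prop:classical} and~\ref{prop:exceptional} give conditions (1) and (2). By (H1) and (H2), the characters $\tpsi$ embed the cocenter in $\cA^{\Irr W}$ as a submodule of full rank. This gives the assertions about injectivity and rank.
\end{proof}

\section{Rigidity for the Kazhdan--Lusztig basis}\label{s:KL}

\subsection{A degree bound}
The following bound is due to Lusztig \cite[Chapter~5]{Lus84}. We include the short proof.

\begin{lemma}\label{lem:degree}
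For $z\in\sum_w\ZZ C'_w$ and $\psi\in\Irr W$, the Laurent polynomial $\tpsi(z)$ involves only powers $v^i$ with $|i|\le N-A_\psi$.
\end{lemma}

\begin{proof}
By (H1) and (H3), the sum of the squares of the Laurent polynomials $v^{-\ell(x)}\tpsi(T_x)$ has degree $2(N-A_\psi)$ in $v$. Their coefficients are real, so the leading terms of the squares cannot cancel. Each of these polynomials therefore has degree at most $N-A_\psi$. Since $C'_w$ is a $\ZZ[v^{-1}]$-combination of the elements $v^{-\ell(x)}T_x$, the same upper bound holds for $\tpsi(z)$.

The bar involution is a semilinear ring automorphism of $\hecke$. Hence $a\mapsto\overline{\tpsi(\overline a)}$ is an irreducible character. It specializes to $\psi$ at $v=1$, so it equals $\tpsi$. As $\overline z=z$, the polynomial $\tpsi(z)$ is invariant under $v\mapsto v^{-1}$. This gives the lower bound.
\end{proof}

\subsection{The exceptional families}
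The two members of an exceptional family $\sF$ have the same generic degree $D_{\sF}$, and $2D_{\sF}\in\ZZ[u]$. Table~\ref{tab:degrees} gives the remaining data that we need, taken from \cite[Section~13.9]{Carter}. In the table, $e_{\sF}=2N-a-A$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}clccccc@{}}
\toprule
type & family & $N$ & $a$ & $A$ & $N-A$ & $e_{\sF}$\\
\midrule
$E_7$ & $\sF_0=\{\phi_{512,11},\phi_{512,12}\}$ & $63$ & $11$ & $52$ & $11$ & $63$\\
$E_8$ & $\sF_1=\{\phi_{4096,26},\phi_{4096,27}\}$ & $120$ & $26$ & $109$ & $11$ & $105$\\
$E_8$ & $\sF_2=\{\phi_{4096,11},\phi_{4096,12}\}$ & $120$ & $11$ & $94$ & $26$ & $135$\\
\bottomrule
\end{tabular}
\par\vspace{8pt}
\caption{The exceptional families.}
\label{tab:degrees}
\end{table}

In these types $w_0=-1$, so $T_{w_0}$ is central. The character $\phi_{d,b}$ occurs in the $b$-th symmetric power of the reflection representation, so $w_0$ acts on it by $(-1)^b$. We may thus name the members of $\sF$ so that $w_0$ acts on $\psi_\pm$ by $\pm1$. By (H4), the element $T_{w_0}$ then acts on $\tpsi_\pm$ by $\pm v^{e_{\sF}}$.

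Let $\Phi_m=\Phi_m(u)$ be the $m$-th cyclotomic polynomial.

\begin{lemma}\label{lem:coprime}
For an exceptional family $\sF$, the polynomial $D_{\sF}$ is coprime to $\Phi_3\Phi_5\Phi_7\Phi_9$. The polynomial $P_W$ is divisible by $\Phi_7\Phi_9$ in type $E_7$, and by $\Phi_3^4\Phi_5^2\Phi_7\Phi_9$ in type $E_8$.
\end{lemma}

\begin{proof}
Suppose that one of the four monic irreducible polynomials $\Phi_m$ divides $2D_{\sF}$. The quotient then lies in $\ZZ[u]$, so the odd prime $\Phi_m(1)$ divides $2D_{\sF}(1)$. This is impossible, because $2D_{\sF}(1)$ is a power of $2$.

For the second assertion, use $P_W=\prod_i(u^{d_i}-1)/(u-1)$. The degrees $d_i$ are $2,6,8,10,12,14,18$ in type $E_7$, and $2,8,12,14,18,20,24,30$ in type $E_8$.
\end{proof}

\subsection{Proofs of the rigidity statements}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $z\in\sum_w\ZZ C'_w$ satisfy $\hh(z)=0$. By Theorem~\ref{thm:kernel}, all nonexceptional characters vanish on $z$. For each exceptional family $\sF_j$, the same theorem lets us write
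\[
\beta_j=\tpsi_+(z)=-\tpsi_-(z).
\]
By (H2), it suffices to prove that every $\beta_j$ is zero.

Apply the first identity of (H3) to $T_{w_0}^kz$, with $k$ odd and positive. The two members of an exceptional family contribute equally, and we get
\begin{equation}\label{eq:div}
P_W\cdot\mathsf t(T_{w_0}^kz)=2\sum_jv^{ke_{\sF_j}}D_{\sF_j}\beta_j ,
\end{equation}
where the sum runs over the exceptional families of $W$. Since $\mathsf t$ takes values in $\cA$, the right-hand side is divisible by $P_W$ in $\Q[v^{\pm1}]$.

In type $E_7$, Lemma~\ref{lem:coprime} shows that $\Phi_7\Phi_9$ divides $\beta_0$. This product has degree $24$ in $v$ and nonzero constant term. By Lemma~\ref{lem:degree}, the exponents of $v$ in $\beta_0$ lie in an interval of length $22$. Hence $\beta_0=0$.

In type $E_8$, subtract $u^{135}$ times \eqref{eq:div} for $k=1$ from \eqref{eq:div} for $k=3$. The terms containing $\beta_2$ cancel, so $P_W$ divides
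\[
(u^{30}-1)D_{\sF_1}\beta_1 .
\]
Neither $7$ nor $9$ divides $30$. Thus $\Phi_7\Phi_9$ divides $\beta_1$, and $\beta_1=0$ as in type $E_7$.

Now \eqref{eq:div} and Lemma~\ref{lem:coprime} show that $\Phi_3^4\Phi_5^2\Phi_7\Phi_9$ divides $\beta_2$. This product has degree $56$ in $v$, whereas the exponents in $\beta_2$ lie in an interval of length $52$. Hence $\beta_2=0$. This proves the first assertion.

We turn to the equivalences. Assume (1), so that $\hh(\wC_w)=\hh(\wC_y)$ by \eqref{eq:formula}. The trivial character forms a family by itself. Its coefficient in $\hh(\wC_w)$ is therefore $\sum_{x\le w}P_{x,w}(u)u^{\ell(x)}$, where the $P_{x,w}$ are the Kazhdan--Lusztig polynomials. This polynomial has degree $\ell(w)$, so $\ell(w)=\ell(y)$. The first assertion, applied to $C'_w-C'_y$, now gives (2).

Condition (2) implies (3) by \eqref{eq:CS}. Condition (3) implies (1) by restriction to the regular semisimple locus, where the stalks of $\overline K_w$ are the intersection cohomology groups of the fibers \cite[Proposition~5.7]{BHL}. Finally, (2) and (4) are equivalent by \eqref{eq:DL} and (H2), since the $R_\psi$ are linearly independent.
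\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
For smooth $w$, the space $H_w/\fb$ is the sum of the root spaces $\fg_{-\alpha}$ with $\alpha>0$ and $s_\alpha\le w$. So the two forms of the hypothesis agree. By \cite[Theorem~A]{BHL},
\[
\hh(\wC_w)=P_{H_w}(u)=P_{H_y}(u)=\hh(\wC_y),
\]
and Theorem~\ref{thm:rigid} applies.

Since $\overline Y_w$ is smooth, proper base change identifies the stalk of $\overline K_w$ at $g$ with the cohomology of $\overline Y_w(g)$. The assertion about Betti numbers thus follows from condition (3). For the last assertion, note that $\wC_w=\sum_{x\le w}T_x$, and specialize condition (2) at $v=1$.
\end{proof}

\section{Supports of the Hessenberg functor}\label{s:support}

Let $\spe_e$ denote Verdier specialization at the identity of $G$, and let $\mu_e=\Four\circ\spe_e$. We identify $\fg$ with its dual and omit Tate twists. By \cite[Theorem~B]{BHL},
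\begin{equation}\label{eq:Hess}
\Hess(\mathcal F_w)\simeq\mu_e\big(\overline K_w[\dim G]\big).
\end{equation}
In view of \eqref{eq:CS}, it remains to compute $\mu_eA$ for each unipotent character sheaf $A$.

\subsection{Character sheaves near the identity}
We use two facts from the classification in characteristic zero; see \cite{LusCS}, \cite[Section~3]{Lus15} and \cite[Appendix~C]{DLM}.
\begin{enumerate}
\item[(C1)] Every unipotent character sheaf is a summand of the parabolic induction of a cuspidal unipotent character sheaf $A_0$ on a Levi subgroup $L$. Up to shift, $A_0$ is the pullback of an external product of cuspidal unipotent character sheaves on the simple factors of the adjoint group of $L$.
\item[(C2)] A cuspidal unipotent character sheaf on a simple adjoint group is supported on the closure of one conjugacy class. This class is unipotent in exactly three cases. They are the classes $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$, each with the local system given by the sign character of its component group. In each case the sheaf has label $(1,\sgn)$.
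\end{enumerate}
We write $A_{\mathrm{cusp}}$ for the sheaf in any of these three cases.

\begin{lemma}\label{lem:identity}
If the support of a unipotent character sheaf $A$ contains $e$, then either $\supp A=G$ or $A=A_{\mathrm{cusp}}$.
\end{lemma}

\begin{proof}
Choose $L$ and $A_0$ as in (C1), and let $U$ be the unipotent radical of the inducing parabolic subgroup. Every point of $\supp A$ is conjugate to a point of $(\supp A_0)U$. Hence $e\in\supp A_0$. By (C2), each simple factor of $L$ has type $G_2$, $F_4$ or $E_8$.

None of these diagrams is a proper subdiagram of a connected Dynkin diagram. So either $L=G$ and $A=A_{\mathrm{cusp}}$, or $L$ is a torus. In the second case, $A$ is a summand of the Grothendieck--Springer sheaf and has full support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
If $e\notin\supp A$, then $\spe_eA=0$. If $A$ has full support, then $\spe_eA$ is a summand of the Grothendieck sheaf on $\fg$, by the proof of \cite[Corollary~C]{BHL}. In that case $\mu_eA$ is a summand of the Springer sheaf. By Lemma~\ref{lem:identity}, only $A_{\mathrm{cusp}}$ can contribute to $\Hess_{\mathrm{np}}$.

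For this sheaf we argue as in \cite[Proposition~8.1]{BHL}. Let $\cO$ be the corresponding nilpotent orbit, and let $K=\ICp(\overline\cO,\mathcal E_{\sgn})$ be the perverse sheaf attached to the sign local system. The orbit is distinguished, hence even. As $G$ is adjoint, a point $x\in\cO$ has weight one for some cocharacter of $G$. The stabilizer of $x$ in $G\times\mathbb G_m$ is therefore $Z_G(x)\rtimes\mathbb G_m$, which has the same component group as $Z_G(x)$.

It follows that $K$ is equivariant for scaling, so it is isomorphic to its own specialization at $0$. The exponential is an algebraic isomorphism from $\cN$ onto the unipotent variety, and it is tangent to the identity. It carries $K$ to $A_{\mathrm{cusp}}$. Thus $\spe_eA_{\mathrm{cusp}}\simeq K$.

Set $\mathcal Q=\mu_eA_{\mathrm{cusp}}=\Four(K)$. This is a simple perverse sheaf. It is supported on $\cN$ by \eqref{eq:Hess}, because $A_{\mathrm{cusp}}$ occurs in some $\overline K_w$. It is nonprincipal, because $K$ does not have full support. The multiplicities are now given by \eqref{eq:CS} and \eqref{eq:Hess}.
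\end{proof}

\subsection{Tangent cones of Schubert varieties}
Let $D_w\subset\fg$ be the preimage of the tangent cone $C_{eB}\overline X_w\subset\fg/\fb$, and let $\pi_{D_w}:G\times^BD_w\to\fg$ be the action map. Following \cite{BHL}, we say that $w$ satisfies (SP) if $\IC_{\overline X_w}$ specializes at $eB$, $B$-equivariantly, to the intersection complex of the tangent cone. Under this condition, \cite[Proposition~6.3]{BHL} gives
\[
\pi_{D_w*}\IC_{G\times^BD_w}\simeq\spe_e\overline K_w ,
\]
and it identifies $\hh(\wC_w)$ with the graded character of the intersection cohomology of a regular semisimple fiber of $\pi_{D_w}$.

\begin{corollary}\label{cor:cones}
Suppose that $w$ satisfies \textup{(SP)}.
\begin{enumerate}
\item If $G$ is not of type $G_2$, $F_4$ or $E_8$, then every simple perverse constituent of $\pi_{D_w*}\IC_{G\times^BD_w}$ has support $\fg$.
\item If $y$ also satisfies \textup{(SP)} and $D_y=D_w$, then conditions \textup{(1)--(4)} of Theorem~\ref{thm:rigid} hold for $w$ and $y$.
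\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the preceding proof shows that $\spe_e\overline K_w$ is a direct sum of shifts of summands of the Grothendieck sheaf. In (2), the two families coincide, so $\hh(\wC_w)=\hh(\wC_y)$.
\end{proof}

\section{Explicit computations}\label{s:examples}

We name characters as in \cite[Section~8]{BHL} and put $[k]=1+u+\cdots+u^{k-1}$. For $a\in\hecke$, let $m_\chi$ be the coefficient of $\chi$ in $\hh(a)$.

\begin{example}[Recovering Hecke characters in type $C_3$]
Inverting the block of the family $(\rho,\sigma,\epsilon_t)$ gives
\begin{equation}\label{eq:C3}
\widetilde\rho(a)=m_\sigma+m_{\epsilon_t},\qquad
\widetilde\sigma(a)=m_\rho-m_{\epsilon_t},\qquad
\widetilde\epsilon_t(a)=m_\rho-m_\sigma .
\end{equation}
The Hessenberg variety in \cite[Example~8.3]{BHL} has $m_\rho=m_\sigma=u[2][3]$ and $m_{\epsilon_t}=u^2[2]$. From these values, \eqref{eq:C3} yields $u[2]^3$, $u[2](1+u^2)$ and $0$. They agree with the Hecke character values computed there.
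\end{example}

\begin{example}[A Hessenberg character outside the image of $\hh$]
In type $C_3$, the map $\hh$ becomes surjective over $\Q(v)$. It need not be surjective over $\cA$, even onto the characters of Hessenberg varieties. The Hessenberg space $H_{17}$ of \cite[Proposition~8.4]{BHL} has
\[
P_{H_{17}}(1)=24\cdot\mathbf1+12\epsilon_t+4\rho .
\]
Suppose that $P_{H_{17}}(u)=\hh(a)$ with $a\in\hecke$, and let $a_1\in\ZZ W$ be the specialization of $a$ at $v=1$. By \eqref{eq:C3} and Proposition~\ref{prop:classical}, the characters $\mathbf1,\rho,\sigma,\epsilon_t$ take the values $24,12,-8,4$ on $a_1$, and all the others vanish on it. The coefficient of the central element $w_0$ in $a_1$ is then
\[
\frac1{48}\sum_\psi\psi(w_0)\psi(a_1)=\frac{24-36-16-4}{48}=-\frac23 .
\]
This is not an integer, so no such $a$ exists.
\end{example}

\begin{example}[The nonprincipal part in type $G_2$]
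The pairings of $(1,\sgn)$ with $\chi_1,\chi_2,\epsilon_1,\epsilon_2$ are $\frac16(1,-3,2,2)$. This vector is the sum of the rows of $\mathsf F_{\sF}$ indexed by $\epsilon_1$ and $\epsilon_2$, minus the row indexed by $\chi_2$. Taking $a=\wC_w$, we see that the graded multiplicity of $\mathcal Q$ in $\Hess(\mathcal F_w)$ is
\[
m_{\epsilon_1}+m_{\epsilon_2}-m_{\chi_2}.
\]
For $w=stst$, each of the three terms is $u^2$, so $\Hess_{\mathrm{np}}(\mathcal F_w)\simeq\mathcal Q[-4]$. This recovers a case of \cite[Proposition~8.1]{BHL} from the regular semisimple fiber alone.
\end{example}

\end{document}
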